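\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\r{\rho}
\def\t{\theta}
\def\k{\kappa}
\def\v{\varepsilon}
\def\O{\Omega}
\def\n{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{\bf Global smooth solutions to the heat and moisture transport system in fibrous porous media in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the degenerate parabolic system for vapor density and temperature in a textile, for which Li, Sun and Wang constructed global weak solutions in one dimension. In every dimension, we prove that any initial density of finite mass and any initial temperature bounded above and away from zero give rise to a global solution which is smooth and strictly positive for $t>0$, with bounds uniform as $t\to\infty$. For positive data in $W^{1,q}$, $q>\max\{d,2\}$, it is the only weak solution of finite energy. The proof rests on a weighted entropy estimate for the temperature and on a scalar equation hidden in the high-density limit of the system.
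\end{abstract}

\section{Introduction}

In a clothing assembly, water vapor is pushed through a layer of fibers by its own pressure. It carries heat with it, and it condenses or evaporates on the way; see \cite{FLL}. Suppose that the gas is ideal, that its velocity obeys Darcy's law, that the phase change follows the Hertz--Knudsen law, and that liquid water is neglected. After nondimensionalization \cite{LSW}, the vapor density $\r$ and the temperature $\t$ satisfy
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\r_t-\dv(\r\n(\r\t))=-\Gamma,\\[2pt]
(\r\t)_t+\sigma\t_t-\dv(\r\t\n(\r\t))-\dv(\k\n\t)=\lambda\Gamma
\end{array}\right.
\end{equation}
in $\O\times(0,\infty)$, where
$$
\Gamma=\r\sqrt\t-p_s(\t),\qquad \k=\k_1+\k_2\r^2,
$$
and $\sigma,\lambda,\k_1,\k_2$ are positive constants. We take $\O\subset\R^d$, $d\ge1$, to be a bounded smooth domain with outer normal $\nu$. The boundary and initial conditions are
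\begin{gather}
\r\,\partial_\nu(\r\t)=\alpha(\bar\r-\r),\qquad \k\,\partial_\nu\t=\beta(\bar\t-\t)\qquad\mbox{on }\partial\O,\label{bc}\\
\r(\cdot,0)=\r_0,\qquad\t(\cdot,0)=\t_0,\label{ic}
\end{gather}
where $\alpha,\beta,\bar\r,\bar\t$ are smooth positive functions on $\partial\O$.

Li, Sun and Wang \cite{LSW} proved that this problem has a global weak solution when $d=1$, $\r_0\in L^{1+\gamma}$ with $\gamma>0$, and $\t_0,\t_0^{-1}\in L^\infty$. Li and Sun went on to treat an air--vapor mixture \cite{LS10}, and they obtained a unique positive classical solution of a one-dimensional model in their analysis of a difference scheme \cite{LS13}. In three dimensions they constructed global weak solutions of multicomponent models \cite{LS12a,LS12b}, in the second paper under a restriction on the size of the initial and background temperatures. We know of no earlier result on global regularity or uniqueness for (\ref{sys})--(\ref{ic}) with large data when $d\ge2$.

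We assume that the saturation function $p_s$ is smooth and positive on $(0,\infty)$ and that
\begin{equation}\label{sat}
\limsup_{\t\to0}\frac{p_s(\t)}{\t}<\infty,\qquad \lim_{\t\to\infty}\frac{p_s(\t)}{\t}=\infty .
\end{equation}
In \cite{LSW} the stronger conditions $p_s(\t)/\t\to0$ at zero and $p_s(\t)/\t^{1+\eta}\to\infty$ at infinity, $\eta>0$, are imposed. There $p_s$ is also nonnegative and increasing, which gives positivity if the increase is strict. We do not need monotonicity.

Our aim is to show that the single-component problem (\ref{sys})--(\ref{ic}) has global smooth solutions in every dimension, with no restriction on the size of the data or of the parameters. Two observations make this possible. First, a weighted entropy dissipates the full gradient of $\sqrt\k\,\t^{L/2}$, which controls the heat of condensation in any dimension. Second, in the limit of large density the quantity $w=\r(\t-\k_2)$ solves the scalar equation $w_t=\dv(\r\t\n w)$. This rules out concentration of the density.

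Several known techniques are used along the way. As in \cite{LSW}, we exploit the fact that the convective heat flux is $\t$ times the mass flux. We use the iterations of Alikakos \cite{Al} and Moser \cite{Mo}, and Moser's logarithmic test function. The excess-decay argument goes back, for parabolic systems, to Giaquinta and Giusti \cite{GG}, and was combined with relative entropy in \cite{BRZ}. Maximum principles for auxiliary functions of $\r$ and $\t$ appear, for related models, in \cite{LLT}. The uniqueness proof follows the relative entropy method; see \cite{Fi,CJ}.

\section{The main result}

Let $\O_T=\O\times(0,T)$ and let $\|\cdot\|_q$ be the norm of $L^q(\O)$. We set
$$
m=\r+\sigma,\quad p=\r\t,\quad e=m\t,\quad \mu=\k/m,\quad b=\r\n p,\quad u=(\r,e).
$$
Then (\ref{sys})--(\ref{bc}) becomes
\begin{equation}\label{usys}
u_t=\dv(A(u)\n u)+f(u)\quad\mbox{in }\O,\qquad A(u)\partial_\nu u=g(x,u)\quad\mbox{on }\partial\O,
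\end{equation}
where $f=(-\Gamma,\lambda\Gamma)$, $g=\big(\alpha(\bar\r-\r),\ \alpha(\bar\r-\r)\t+\beta(\bar\t-\t)\big)$ and
\begin{equation}\label{A}
A=P\begin{pmatrix}p&\r^2/m\\0&\mu\end{pmatrix}P^{-1},\qquad P=\begin{pmatrix}1&0\\\t&1\end{pmatrix}.
\end{equation}
Since $\n u=P(\n\r,m\n\t)$, the quantities $|\n u|$ and $|\n\r|+m|\n\t|$ are comparable when $\t$ is bounded. In that case we also have $|A|\le Cm$.

\begin{definition}[Weak solution]
A pair $\r\ge0$, $\t>0$ is a global weak solution of (\ref{sys})--(\ref{ic}) if, for every $T>0$,
$$
\t,\t^{-1}\in L^\infty(\O_T),\qquad \r\in L^\infty(0,T;L^1(\O)),\qquad m|\n\r|+m^2|\n\t|\in L^1(\O_T),
$$
and if for all $\phi\in C_c^\infty(\overline\O\times[0,\infty))$
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\O\big(-u\phi_t+A(u)\n u\cdot\n\phi-f\phi\big)-\int_0^\infty\!\!\int_{\partial\O}g\phi=\int_\O u_0\phi(\cdot,0).
\end{equation}
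It has finite energy if $\n\r,\ (1+\r)\n\t\in L^2(\O_T)$ for every $T$.
\end{definition}

\begin{theorem}\label{main}
Let $d\ge1$ and assume (\ref{sat}). Let $\r_0\ge0$, $\t_0>0$ and
\begin{equation}\label{K0}
\|\r_0\|_1+\|\t_0\|_\infty+\|\t_0^{-1}\|_\infty\le K_0<\infty .
\end{equation}
Then (\ref{sys})--(\ref{ic}) has a global weak solution with the following properties.
\begin{itemize}
\item[(i)] It belongs to $C^\infty(\overline\O\times(0,\infty))$, and for all $t>0$
\begin{equation}\label{bounds}
\|\r(t)\|_1\le C,\qquad C^{-1}\le\t\le C,\qquad C^{-1}\min\{t,1\}\le\r\le C\min\{t,1\}^{-\frac d{d+2}} .
\end{equation}
Moreover, for all $k\in\mathbb N$ and $\tau>0$,
\begin{equation}\label{Ck}
\|(\r,\t)\|_{C^k(\overline\O\times[\tau,\infty))}\le C_{k,\tau}.
\end{equation}
The constants depend on the initial data only through $K_0$.
\item[(ii)] If $\r_0\ln\r_0\in L^1(\O)$, it has finite energy, $\r\ln\r\in L^\infty(0,\infty;L^1(\O))$, and $\r\in L^{2+2/d}(\O_T)$ for every $T$.
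\item[(iii)] If $\r_0,\t_0\in W^{1,q}(\O)$ with $q>\max\{d,2\}$ and $\min\r_0>0$, it belongs to $C([0,\infty);W^{1,q}(\O))$ and is the only weak solution of finite energy.
\end{itemize}
\end{theorem}

For $d=1$, parts (i) and (ii) contain all the conclusions of \cite[Theorem 2.1]{LSW}, and the uniqueness class in (iii) contains the solutions constructed there. We do not prove uniqueness for the rough data allowed in (i) and (ii). The growth condition in (\ref{sat}) can sometimes be dropped; see Remark \ref{rem}.

Below, $c$ and $C$ denote positive constants depending only on $\O$, $p_s$, $K_0$ and the coefficients in (\ref{sys})--(\ref{bc}). Further dependence is shown by subscripts or stated explicitly.

\section{Construction of classical solutions}

Throughout this section the data are as in Theorem \ref{main}(iii).

\subsection{Existence of classical solutions}

We use the following case of the theorem stated in the introduction of \cite{Am}.

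\begin{lemma}[Amann]\label{amann}
Let $A,f,g$ be smooth for $u$ in an open set $\mathcal G\subset\R^2$, and let the eigenvalues of $A(u)$ be positive there. If $u_0\in W^{1,q}(\O)$, $q>\max\{d,2\}$, maps $\overline\O$ into $\mathcal G$, then (\ref{usys}) has a unique maximal $\mathcal G$-valued solution
$$u\in C([0,T_*);W^{1,q}(\O))\cap C^\infty(\overline\O\times(0,T_*))$$
with $u(0)=u_0$. If on bounded time intervals $u$ is bounded in $W^{1,q}$ and stays in a compact subset of $\mathcal G$, then $T_*=\infty$.
\end{lemma}

By (\ref{A}), this applies with $\mathcal G=(0,\infty)^2$. The rest of the section proves the next theorem, and all estimates are made on $[0,T_*)$.

\begin{theorem}\label{classical}
The solution of Lemma \ref{amann} is global and satisfies (\ref{bounds})--(\ref{Ck}).
\end{theorem}

Combining the two equations in (\ref{sys}) gives
\begin{equation}\label{temp}
m\t_t-b\cdot\n\t-\dv(\k\n\t)=(\lambda+\t)\Gamma .
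\end{equation}
Hence every $C^2$ function $H(\r,\t)$ satisfies
\begin{equation}\label{id}
H_t=\dv(H_\r b+\mu H_\t\n\t)-D_H+\Gamma R_H,\qquad (H_\r b+\mu H_\t\n\t)\cdot\nu=S_H\quad\mbox{on }\partial\O,
\end{equation}
where, with $H^\times=H_{\r\t}-H_\t/m$,
\begin{gather*}
D_H=b\cdot(H_{\r\r}\n\r+H^\times\n\t)+\mu\n\t\cdot(H^\times\n\r+H_{\t\t}\n\t),\\
R_H=(\lambda+\t)\frac{H_\t}m-H_\r,\qquad S_H=\alpha(\bar\r-\r)H_\r+\beta(\bar\t-\t)\frac{H_\t}m .
\end{gather*}
In particular,
\begin{equation}\label{mphi}
D_H=\k\varphi''|\n\t|^2,\qquad R_H=(\lambda+\t)\varphi'-\varphi\qquad\mbox{for }H=m\varphi(\t).
\end{equation}
If $H$ is viewed as a function of $u$, then $D_H=\n u:H''A\n u$, $\Gamma R_H=H'\cdot f$ and $S_H=H'\cdot g$.

When $\t$ lies in a fixed compact subinterval of $(0,\infty)$, we use the entropy
$$h=\r\ln\r-\r+\Lambda m\t^2 .$$
Since $P^Th''P={\rm diag}(1/\r,2\Lambda/m)$, we have
\begin{equation}\label{B}
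B:=h''A=P^{-T}\begin{pmatrix}\t&\r/m\\0&2\Lambda\k/m^2\end{pmatrix}P^{-1}.
\end{equation}
As $\k$ is comparable to $m^2$, we can fix $\Lambda$ so that $B$ is bounded and uniformly positive definite for all $\r>0$. The corresponding relative entropy is
\begin{equation}\label{rel}
h(u|\hat u):=h(u)-h(\hat u)-h'(\hat u)\cdot(u-\hat u)=\r\ln\frac\r{\hat\r}-\r+\hat\r+\Lambda m(\t-\hat\t)^2 .
\end{equation}

\subsection{Uniform estimates of the temperature}

The Nash and trace inequalities give
\begin{equation}\label{nash}
\|\xi\|_2^2+\|\xi\|_{L^2(\partial\O)}^2\le\v\|\n\xi\|_2^2+C\v^{-d-1}\|\xi\|_1^2,\qquad0<\v\le1 .
\end{equation}
We also recall the iteration of \cite{Al}. Suppose that $y_L\ge0$, that $y_{L_0}$ is bounded for $t\ge t_1$, and that
\begin{equation}\label{iter}
y_L'+cy_L\le CL^{d+2}(1+y_{L/2})^2,\qquad y_L(t_1)\le K^L,\qquad L=2L_0,4L_0,\dots
\end{equation}
Then $Y_L=\max\{1,K,\sup_{t\ge t_1}y_L^{1/L}\}$ satisfies $Y_L\le(CL^{d+2})^{1/L}Y_{L/2}$. Thus $Y_L$ is bounded independently of $L$.

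\begin{lemma}\label{tlow}
$\t\ge c$.
\end{lemma}

\begin{proof}
Let $0<\t_1\le\min\{1,K_0^{-1},\frac12\min\bar\t\}$. For $L\ge4$ put
$$v=(\ln(\t_1/\t))_+,\qquad H=mv^L,\qquad\xi=v^{L/2},\qquad y_L=\int_\O H .$$
Then $y_L(0)=0$, $D_H\ge\k_1|\n\xi|^2$ and $R_H=-L(\lambda+\t)v^{L-1}/\t-v^L$. Where $v>0$ we have $v\le\t_1/\t$, $v\le2/\sqrt\t$ and $p_s\le C\t$. Therefore, if $\t_1$ is fixed small enough,
$$
\Gamma R_H\le-\lambda\r v^L+CLv^{L-1},\qquad S_H\le\Big(\alpha\bar\r-\frac{L\beta\bar\t}{2\t_1}\Big)v^L\le-\xi^2 .
$$
Integrating (\ref{id}) and using the Poincar\'e inequality with boundary term, we obtain
$$
y_L'+cy_L+c\|\xi\|_{H^1}^2\le CL\int_\O v^{L-1}.
$$
For $L=4$, Young's inequality gives $y_4\le C$. For $L\ge8$ we use $v^{L-1}\le1+\xi^2$, (\ref{nash}) and $\|\xi\|_1\le y_{L/2}/\sigma$ to get (\ref{iter}). Hence $v\le C$.
\end{proof}

\begin{lemma}\label{tup}
If $\r+\t\le K$ at time $t_1$, then $\|\t(t)\|_\infty+\|\r(t)\|_1\le C_K$ for all $t\ge t_1$.
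\end{lemma}

\begin{proof}
Lemma \ref{tlow} is used throughout. Let $G(\r)=m\ln(m/\sigma)-\r\ge0$, so that $G''=1/m$ and $G'-G/m=\r/m$. For $L\ge2$ put
$$
H=\Lambda_1m\t^L+G(\r)\t^{L-1},\qquad\xi=\sqrt\k\,\t^{L/2},\qquad y_L=\int_\O H .
$$
Consider the contribution of $G\t^{L-1}$ to $D_H$. The coefficient of $|\n\r|^2$ is $\r\t^L/m$, that of $|\n\t|^2$ is nonnegative, and that of $\n\r\cdot\n\t$ is
$$
L\frac{\r^2}m\t^{L-1}+(L-1)\frac{\r\k}{m^2}\t^{L-2}\le CL\r\t^{L-1}.
$$
Its contribution to $R_H$ is at least $-\t^{L-1}$. We now use (\ref{mphi}), Young's inequality and the bounds $\r m\le C\k$ and $|d\sqrt\k/d\r|^2\le C\r/m$. They allow us to fix $\Lambda_1\ge1$, independently of $L$, so that
\begin{gather}
D_H\ge\frac{\r}{2m}\t^L|\n\r|^2+L^2\k\t^{L-2}|\n\t|^2\ge c|\n\xi|^2,\qquad m\t^L\le H\le C\xi^2,\label{DH}\\
R_H\ge\t^L,\qquad \max\{R_H,S_H\}\le CL\big(\t^L+\t^{L-1}\ln(m/\sigma)\big).\label{RH}
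\end{gather}

First let $L=2$. We claim that for all $\v,N>0$,
\begin{equation}\label{react}
\Gamma R_H\le\v\xi^2-N\t^2+C_{\v,N}.
\end{equation}
Where $\Gamma\le-N$, this follows from $R_H\ge\t^2$. For the remaining states $p_s(\t)<\r\sqrt\t+N$, so (\ref{sat}) forces $\r/\sqrt\t\to\infty$ as $\xi\to\infty$. By (\ref{RH}), $\r\sqrt\t R_H+N\t^2=o(\xi^2)$ for these states, and (\ref{react}) follows.

The total energy $\mathcal E=\int_\O m(\t+\lambda)$ is comparable to $\|\xi\|_1$. Also $S_H\le C\t^2+\v\xi^2+C_\v$. We apply (\ref{nash}) to $\t$ and to $\xi$, and take $N$ large. This gives
\begin{equation}\label{y2}
y_2'+c\big(\|\n\xi\|_2^2+\|\t\|_{H^1}^2\big)\le C\v\big(\|\n\xi\|_2^2+\mathcal E^2\big)+C_\v .
\end{equation}
On the other hand,
\begin{equation}\label{energy}
\mathcal E'=\int_{\partial\O}\big[\alpha(\bar\r-\r)(\t+\lambda)+\beta(\bar\t-\t)\big]\le\int_{\partial\O}(C\t-c\xi).
\end{equation}
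Since $\|\xi\|_1\le C(\int_{\partial\O}\xi+\|\n\xi\|_2)$, it follows that
$$(\mathcal E^2)'\le-c\mathcal E^2+C\big(\|\n\xi\|_2^2+\|\t\|_{H^1}^2\big).$$
Add a small multiple $\delta$ of this inequality to (\ref{y2}), and then choose $\v$ small. We get
$$
(y_2+\delta\mathcal E^2)'\le-c\big(\|\n\xi\|_2^2+\mathcal E^2\big)+C\le-c(y_2+\delta\mathcal E^2)+C .
$$
Thus $y_2+\mathcal E\le C_K$.

Now let $L\ge4$. Where $\Gamma>0$, (\ref{sat}) gives $\sqrt\t\le Cm$. Hence $\Gamma R_H\le CL\xi^2$ and $S_H\le CL\xi^2$ by (\ref{RH}). Since $\|\xi\|_1\le Cy_{L/2}$, the estimates (\ref{DH}) and (\ref{nash}) yield (\ref{iter}), with $K$ replaced by some $C_K$. Therefore $\t\le C_K$.
\end{proof}

From here until the proof of Theorem \ref{classical}, we work on an interval $[0,T]$, $T<T_*$, on which
\begin{equation}\label{hyp}
0<\t_*\le\t\le\t^*,\qquad\|\r(t)\|_1\le K .
\end{equation}
Constants may depend on $\t_*,\t^*,K$, but not on $T$.

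\subsection{Positivity of the density}

\begin{lemma}\label{rlow}
Under (\ref{hyp}), $\r\ge c\min\{t,1\}$.
\end{lemma}

\begin{proof}
Let $Z=\Psi(\r)-\r\t$, where $\Psi'=\mu(\r)/\r$. Then $Z_\r=(\mu-p)/\r$, $Z_\t=-\r$, and the flux in (\ref{id}) equals $p\n Z$. We have $\mu(0)>0$, and $p_s\ge c$ on $[\t_*,\t^*]$. So there is $\r_1>0$ such that, for $\r\le\r_1$,
$$
p<\mu,\qquad\Psi''<0,\qquad\Psi(\r/2)<Z<\Psi(\r),\qquad S_Z>0,\qquad\Gamma R_Z\ge c/\r .
$$
Put $\ell(t)=\delta\min\{t,1\}$ with $2\delta<\r_1$. It suffices to show that $Z>\Psi(\ell)$ wherever $\r\le\r_1$. This holds for small $t$, because $\Psi(0+)=-\infty$ and $\min\r_0>0$.

At a first point of equality we have $\r<2\ell<\r_1$, and $Z$ has a local minimum in $x$. The point is not on $\partial\O$, since there $p\,\partial_\nu Z=S_Z>0$. Hence $\n Z=0$, $\Delta Z\ge0$ and $Z_t\le\delta\Psi'(\ell)\le C\delta/\r$.

The condition $\n Z=0$ means $(\mu-p)\n\r=\r^2\n\t$. It gives $b=\mu\n\r$ and $\n\r\cdot\n\t\ge0$, so
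$$
D_Z=\mu\Big(\Psi''|\n\r|^2-\frac{2\sigma}m\n\r\cdot\n\t\Big)\le0 .
$$
Now (\ref{id}) gives $Z_t\ge c/\r$, a contradiction if $\delta$ is small.
\end{proof}

\subsection{Estimates for rescaled solutions}\label{resc}

Let $x_0\in\overline\O$, $0<t_0\le T$, $M\ge1$ and $0<r\le1$. The \emph{$(M,r)$-rescaling} of the solution at $(x_0,t_0)$ is
$$M^{-1}u(x_0+rx,\ t_0+r^2t/M),\qquad x\in\O'=(\O-x_0)/r .$$
We again denote it by $u=(\r,e)$. It solves (\ref{usys}) with the matrix $A_M$ obtained by replacing $\sigma,\k_1$ by $\sigma/M,\k_1/M^2$. The same replacement is understood in $m,\k,\mu$ and $h$. The original sources $f$ and $g$ are multiplied by $r^2/M^2$ and $r/M^2$, respectively. So, where $\r\le1$, the new sources satisfy
\begin{equation}\label{src}
|f|+|g|\le Cr,\qquad f_1,\ g_1\ge-Cr\r ,
\end{equation}
and $u$ takes values in the convex set
$$\mathcal K_M=\{0\le\r\le1,\ \t_*m\le e\le\t^*m\}.$$
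The ratio $\k/m^2$ lies between positive constants independent of $M$. Hence the bounds on $B$ in (\ref{B}) and the bound $|A_M|\le Cm$ are uniform in $M$. In particular, $A_M(u)$ is continuous in $(1/M,u)$ for $u\in\mathcal K_M$, up to and including $M=\infty$.

Let $Q_s=(B_s\cap\O')\times(-s^2,0)$, where $B_s$ is the ball of radius $s$ about the origin. Then $|Q_s|\ge cs^{d+2}$ if $rs\le1$. We write $(\cdot)_s$ for the mean over $Q_s$ and define
$$E(s)=\big(|u-(u)_s|^2\big)_s+rs .$$
This is the quantity $E(1)$ of the $(M,rs)$-rescaling. A hypothesis on $Q_s$ will always include that $u$ is defined there.

\begin{lemma}\label{cacc}
Let $\r\le1$ in $Q_1$, and let $\hat u\in\mathcal K_M$ be a constant with $\hat\r\ge a>0$. Then
$$
\|\n u\|_{L^2(Q_{1/2})}+\|u-\hat u\|_{L^{2+4/d}(Q_{1/2})}\le C_a\big(\|u-\hat u\|_{L^2(Q_1)}+r\big).
$$
\end{lemma}

\begin{proof}
Let $v=u-\hat u$ and $H=h(u|\hat u)$. From $\hat m(\t-\hat\t)=e-\hat e-\t(\r-\hat\r)$ we get $|\t-\hat\t|\le C_a|v|$. Also $|v|\le C(|\r-\hat\r|+m|\t-\hat\t|)$. So (\ref{rel}) gives $c|v|^2\le H\le C_a|v|^2$, while (\ref{B}) gives $D_H\ge c|\n u|^2$.

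Since $|b|\le C\r|\n u|$ and $\r|\ln(\r/\hat\r)|\le C_a|v|$, the flux in (\ref{id}) is bounded by $C_a|v||\n u|$. By (\ref{src}), both $H'\cdot f$ and $H'\cdot g$ are at most $C_ar|v|$.

Multiply the equation for $H$ by $\zeta^2$, where $\zeta$ is a cut-off function equal to $1$ on $Q_{1/2}$ and vanishing near $|x|=1$ and $t=-1$. Estimate the boundary term by
$$\int_{\partial\O'}\zeta^2|v|\le C\int_{\O'}\big(|\n(\zeta^2|v|)|+\zeta^2|v|\big).$$
Young's inequality then gives
$$
\sup_t\int\zeta^2|v|^2+\iint\zeta^2|\n u|^2\le C_a\Big(\iint_{Q_1}|v|^2+r^2\Big).
$$
The Gagliardo--Nirenberg inequality for $\zeta v$ completes the proof. The constants in this inequality and in the trace inequality are independent of $r\le1$, by scaling from $\O$.
\end{proof}

The following compactness argument will be used twice. Let $r_n\to0$. Along a subsequence, the domains $\O'_n$ converge locally to a set $\Pi$, which is $\R^d$ or a half-space with $0\in\overline\Pi$. Suppose that
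$$\partial_tv_n=\dv(A_n\n v_n)+f_n\quad\mbox{in }Q_s,$$
with flux $g_n$ on $\partial\O_n'$. Assume that $A_n$ is uniformly bounded, that $f_n,g_n\to0$ uniformly, and that $v_n$ and $\n v_n$ are bounded in $L^{2+4/d}$ and $L^2$, respectively. Extend $v_n$ and $\n v_n$ by zero.

The Aubin--Lions lemma \cite{Si} applies on interior subdomains, and the $L^{2+4/d}$ bound controls the remaining strip. So a subsequence satisfies $v_n\to v$ and $\n v_n\rightharpoonup\n v$ in $L^2$. If $A_n\to A_*$ in measure, test functions in $C_c^\infty(B_s\times(-s^2,0))$ show that $v_t=\dv(A_*\n v)$, with zero flux on $\partial\Pi$. The mirror image of $B_s\setminus\Pi$ in $\partial\Pi$ lies in $B_s$. Even reflection of $v$ and $A_*$ therefore gives a weak solution in all of $B_s\times(-s^2,0)$.

\begin{lemma}\label{eps}
For each $a>0$ there is $\delta_a>0$ with the following property. If $\r\le1$ in $Q_1$, $(\r)_1\ge2a$ and $E(1)\le\delta_a$, then
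$$\big(|u-u(0,0)|^2\big)_s\le C_as^{1/2}E(1)\qquad\mbox{for }0<s\le1 .$$
\end{lemma}

\begin{proof}
We first find $\tau\in(0,1/4)$, depending on $a$, such that
\begin{equation}\label{decay}
E(\tau)\le\tau^{1/2}E(1)
\end{equation}
whenever $\r\le1$ in $Q_1$, $(\r)_1\ge a$ and $E(1)$ is small enough.

Suppose that (\ref{decay}) fails, for a given $\tau$, along a sequence with $E_n:=E_n(1)\to0$. Then $r_n\le E_n$, and we may assume that $M_n\to M\in[1,\infty]$ and $(u_n)_1\to\hat u$. By Lemma \ref{cacc} and (\ref{src}), the compactness argument applies on $Q_{1/2}$ to
$$v_n=E_n^{-1/2}\big(u_n-(u_n)_1\big).$$
The limit has $L^2$ norm at most $C$ and solves $v_t=A_M(\hat u)\Delta v$. By (\ref{A}), $P^{-1}v$ solves a triangular system of heat equations with bounded constant coefficients and diagonal entries at least $c_a$. Interior estimates, applied first to the second component, give $|\n v|+|v_t|\le C_a$ in $B_{1/4}\times(-1/16,0)$. Hence
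$$\limsup E_n(\tau)/E_n\le C_a\tau^2+\tau .$$
This is a contradiction if $\tau$ was chosen with $C_a\tau^2+\tau<\tau^{1/2}$.

Next, $|(u)_{\tau^{k+1}}-(u)_{\tau^k}|\le C_aE(\tau^k)^{1/2}$. If $\delta_a$ is small, induction on (\ref{decay}) therefore gives $(\r)_{\tau^k}\ge a$ and $E(\tau^k)\le\tau^{k/2}E(1)$ for all $k$. The means converge to $u(0,0)$ by continuity, and summing their differences proves the lemma.
\end{proof}

\subsection{Ancient solutions}

For $M\in[1,\infty]$, an \emph{ancient solution} is a weak solution $u:\R^d\times(-\infty,0)\to\mathcal K_M$ of $u_t=\dv(A_M(u)\n u)$ such that
$$\sup_{R>0}R^{-d}\iint_{Q_R}|\n u|^2<\infty .$$
Here $Q_R=B_R\times(-R^2,0)$. Write $u^R(x,t)=u(Rx,R^2t)$. By the Aubin--Lions lemma, the family $\{u^R\}$ is relatively compact in $L^2_{\rm loc}(\R^d\times(-\infty,0])$, and its limits are ancient solutions.

\begin{lemma}\label{liou}
If $u$ is an ancient solution with $\r\not\equiv0$, then along some sequence $R_j\to\infty$ the functions $u^{R_j}$ converge in $L^2_{\rm loc}$ to a constant state of positive density.
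\end{lemma}

\begin{proof}
\emph{Step 1: a scalar fact.} Let $z$ be bounded with $\n z\in L^2_{\rm loc}$, and let $z_t=\dv(a\n z)$ in $\R^d\times(-\infty,0)$, where $\max\{0,cz\}\le a\le C$. We claim that if $S=\esssup z>0$, then $z^R\to S$ in $L^2_{\rm loc}$ as $R\to\infty$.

The function $y=\min\{S-z,S/2\}$ is a nonnegative supersolution of the uniformly parabolic equation with coefficient $\max\{a,cS/2\}$, and $\essinf y=0$. Let $F$ be a compact subset of $\R^d\times(-\infty,0)$. The weak Harnack inequality \cite{Tr} provides $s>0$ and $C_F$, depending only on $F$ and the ellipticity bounds, such that
$$\iint_Fy^R\le C_F\essinf_{Q_s}y^R=C_F\essinf_{Q_{sR}}y .$$
The right side tends to zero. Since $z$ is bounded, the claim follows.

\emph{Step 2: the case $M=\infty$.} Here $m=\r$, $e=p$ and
$$A_\infty(u)\n u=\big(\r\n e,\ e\n e+\k_2(\r\n e-e\n\r)\big).$$
Therefore $w=e-\k_2\r$ satisfies
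$$w_t=\dv(e\n w),\qquad |w|\le Ce .$$
If $w\not\equiv0$, Step 1 applies to $w$ or to $-w$. Then a limit $\tilde u$ of $u^R$, $R\to\infty$, has $\tilde w$ equal to a nonzero constant. If $w\equiv0$, put $\tilde u=u$. In both cases $\tilde\r\not\equiv0$ and $\n\tilde e=\k_2\n\tilde\r$, so that $\tilde\r_t=\dv(\k_2\tilde\r\n\tilde\r)$. Step 1 applied to $\tilde\r$, followed by a diagonal argument, proves the lemma in this case.

From now on $M<\infty$, and constants may depend on $M$. It suffices to prove that $\t$ is constant, since then $\r_t=\dv(\t\r\n\r)$ and Step 1 applies. Suppose instead that $\t_-:=\essinf\t<\t_+:=\esssup\t$. We have $m\ge\sigma/M$ and, locally, $u\in L^2H^1$ and $u_t\in L^2H^{-1}$. So mollification justifies (\ref{id}), without sources, in the sense of distributions.

\emph{Step 3: a local maximum estimate.} Let $\varphi\ge0$ be smooth and convex on $[\t_-,\t_+]$, and let it vanish at an endpoint. We show that $v=\varphi(\t)$ satisfies
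\begin{equation}\label{locmax}
\esssup_{Q_{s/2}}v^2\le C\,(v^2)_s\qquad\mbox{for all }s>0,
\end{equation}
with $C$ independent of $\varphi$.

Convexity gives $\varphi\le C|\varphi'|$ and $(\varphi^2)''\ge2\varphi'^2$. In particular $v|\n\t|\le C|\n v|$. The formula for $D_H$ then shows that
$$
D_{\r^2v^2}\ge2pv^2|\n\r|^2-C\r v|\n\r||\n v|-C|\n v|^2,\qquad D_{mv^2}\ge2\k|\n v|^2 .
$$
So, for a large fixed $\Lambda_2$, the function $H=(\Lambda_2m+\r^2)v^2$ is comparable to $v^2$ and satisfies
$$
D_H\ge c\big(\r v^2|\n\r|^2+|\n v|^2\big),\qquad |H_\r b+\mu H_\t\n\t|\le Cv\sqrt{D_H}.
$$
For any cut-off function $\zeta$ vanishing for large $|x|$ and $|t|$, (\ref{id}) now gives
$$
\sup_t\int\zeta^2v^2+\iint\zeta^2|\n v|^2\le C\iint\big(|\n\zeta|^2+|\zeta\zeta_t|\big)v^2 .
$$
The same computation applies to $\varphi^k$ for every $k\ge1$, with the same constant. Moser's iteration \cite{Mo} yields (\ref{locmax}).

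\emph{Step 4: the contradiction.} Take $R_j\to\infty$ such that $u_j=u^{R_j}$ converges a.e.\ to an ancient solution $\tilde u$. Choose positive $\delta_j\to0$ with $\esssup_{Q_{\sqrt{R_j}}}\t\ge\t_+-\delta_j$, and set
$$
v_j=\frac1{N_j}\ln\frac{\t_+-\t_-+\delta_j}{\t_+-\t_j+\delta_j},\qquad N_j=\ln\frac{\t_+-\t_-+\delta_j}{\delta_j}\to\infty .
$$
Then $0\le v_j\le1$, and $\esssup_{Q_s}v_j\to1$ for every $s>0$. By (\ref{mphi}),
\begin{equation}\label{logeq}
(m_jv_j)_t=\dv\big(v_jb_j+\k(\r_j)\n v_j\big)-N_j\k(\r_j)|\n v_j|^2 .
\end{equation}
Since $b_j$ is bounded in $L^2_{\rm loc}$, testing with $\zeta^2$ shows that $N_j|\n v_j|^2$ is bounded in $L^1_{\rm loc}$. Thus $\n v_j\to0$ in $L^2_{\rm loc}$. Locally, $m_jv_j$ is bounded in $L^2H^1$ and its time derivative is bounded in $L^2H^{-1}+L^1$. By \cite[Corollary 4]{Si}, a subsequence of $v_j$ converges a.e.\ to a function $v$, which depends on $t$ only.

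In the limit, $(\tilde mv)_t\le\dv(v\tilde b)$ and $\tilde m_t=\dv\tilde b$. Fix a nonzero test function $\chi(x)\ge0$ and put $\omega(t)=\int\tilde m\chi$. Then $\omega\in H^1_{\rm loc}$ is bounded below by a positive constant, and $(\omega v)'\le v\omega'$. Hence $v$ is nonincreasing. By (\ref{locmax}), the mean of $v^2$ over $(-s^2,0)$ is at least $c$ for every $s$. It follows that $v^2\ge c$ a.e.

But $v_j\to0$ a.e.\ on $\{\tilde\t<\t_+\}$, so $\tilde\t\equiv\t_+$. The same argument with the two endpoints exchanged gives $\tilde\t\equiv\t_-$, a contradiction.
\end{proof}

\begin{lemma}\label{good}
Let $u_n$ be $(M_n,r_n)$-rescalings of solutions satisfying (\ref{hyp}), with $r_n\to0$ and $\inf_n(\r_n)_1>0$. Suppose that, for each $R$, $\r_n\le1$ in $Q_R$ for all large $n$. Then there is $\r_\infty>0$ such that, for every $\v>0$, there are $R\ge1$ and infinitely many $n$ with
$$|(\r_n)_R-\r_\infty|+E_n(R)<\v .$$
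\end{lemma}

\begin{proof}
We may assume that $M_n\to M\in[1,\infty]$. Apply Lemma \ref{cacc}, with $\hat\r=1$, to the $(M_n,2Rr_n)$-rescaling. It gives $\iint_{Q_R}|\n u_n|^2\le CR^d$ for large $n$. By the compactness argument of Section \ref{resc}, a subsequence converges in $L^2(Q_R)$ for every $R$. The reflected limit is an ancient solution with $\r\not\equiv0$. Use Lemma \ref{liou} to choose $R$, and then take $n$ large.
\end{proof}

\subsection{Uniform estimates of the density and the derivatives}

\begin{lemma}\label{rup}
Under (\ref{hyp}), $\r\le C\min\{t,1\}^{-d/(d+2)}$.
\end{lemma}

\begin{proof}
Suppose not. Then there are solutions satisfying (\ref{hyp}) on intervals $[0,T_n]$ for which the maximum of $\min\{t,1\}^{d/(d+2)}\r_n$ tends to infinity. Let it be attained at $(x_n,t_n)$, and put $M_n=2\r_n(x_n,t_n)$ and $\tau_n=\min\{t_n,1\}$. Then
\begin{equation}\label{pick}
\r_n\le M_n\quad\mbox{for }t_n-\tau_n/2\le t\le t_n,\qquad M_n^{1+2/d}\tau_n\to\infty .
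\end{equation}
For $r\le1$ with $r^2\le M_n\tau_n/2$, let $a_n(r)$ be the mean of $\r_n/M_n$ over
$$(B_r(x_n)\cap\O)\times(t_n-r^2/M_n,\ t_n).$$
We have $a_n(0+)=1/2$, while the mass bound gives $a_n(r)\le C/(M_nr^d)$. So for large $n$ there is a largest $r_n$ with $a_n(r_n)=1/4$, and $r_n\le CM_n^{-1/d}$. By (\ref{pick}), $r_n\to0$ and $r_n^2/(M_n\tau_n)\to0$.

Lemma \ref{good} therefore applies to the $(M_n,r_n)$-rescalings at $(x_n,t_n)$. For small $\v$, with $R$ and $n$ as in that lemma, apply Lemma \ref{eps} to the $(M_n,Rr_n)$-rescaling with $a=\r_\infty/4$. We obtain
$$|\tfrac12-a_n(Rr_n)|\le C_a\sqrt\v .$$
But $a_n(Rr_n)\le1/4$ by the choice of $r_n$. This is a contradiction for small $\v$.
\end{proof}

\begin{lemma}\label{smooth}
Under (\ref{hyp}), $\|(\r,\t)\|_{C^k(\overline\O\times[\tau,T])}\le C_{k,\tau}$ for all $k$ and all $\tau>0$.
\end{lemma}

\begin{proof}
We may take $\tau\le1$, and constants may depend on $\tau$. By Lemmas \ref{rlow} and \ref{rup}, there are $M\ge1$ and $a>0$ with $2aM\le\r\le M$ for $t\ge\tau/2$. Let $r_0=\sqrt{\tau/2}$.

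There is a uniform $r_1>0$ such that every point of $\overline\O\times[\tau,T]$ has an $(M,r)$-rescaling with $r\in[r_1,r_0]$ and $E(1)\le\delta_a$. Indeed, if this failed for $r_1=1/n$ for every $n$, the $(M,1/n)$-rescalings at the offending points would contradict Lemma \ref{good}.

By Lemma \ref{eps}, at each such point $z$ the mean of $|u-u(z)|^2$ over the backward cylinder of radius $s\le r_1$ is at most $Cs^{1/2}$. Comparing overlapping cylinders gives
$$|(\r,\t)|_\gamma\le C\quad\mbox{on }\overline\O\times[\tau,T],\qquad\gamma=1/4,$$
where $|\cdot|_l$ denotes the parabolic H\"older norm of order $l$.

Now write the problem in the triangular form
$$
\t_t-\mu\Delta\t=F_2,\qquad\r_t-p\Delta\r=\r^2\Delta\t+F_1,\qquad\partial_\nu\t=G_2,\qquad\partial_\nu\r=G_1 .
$$
The $G_i$ are smooth functions of $(x,\r,\t)$. The $F_i$ are quadratic polynomials in $(\n\r,\n\t)$ with coefficients smooth in $(\r,\t)$. Let $3\tau\le t_0\le T$. For $s\in[t_0-2\tau,t_0-\tau]$, put $N(s)=1+|(\r,\t)|_{2+\gamma}$, the norm being taken on $\overline\O\times[s,t_0]$. Interpolation with the bound on $|\cdot|_\gamma$ gives
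$$\sup|\n(\r,\t)|\le CN^{(1-\gamma)/2},\qquad|(\r,\t)|_{1+\gamma}\le CN^{1/2}.$$
Hence $|F_i|_\gamma+|G_i|_{1+\gamma}\le CN^{1-\gamma/2}$.

Multiply by a cut-off function of time and apply the Schauder estimate for the scalar Neumann problem \cite[Theorem IV.5.3]{LSU}, first to $\t$ and then to $\r$. This yields
$$N(s')\le C(s'-s)^{-2}N(s)^{1-\gamma/2}\qquad\mbox{for }s<s' .$$
With $s_j=t_0-2\tau+2^{-j}\tau$ we get $\ln N(s_j)\le C(j+1)+(1-\gamma/2)\ln N(s_{j+1})$. Since $N(t_0-2\tau)$ is finite, iteration gives $N(t_0-\tau)\le C$. Higher-order Schauder estimates, applied in the same order, bound all derivatives. As $\tau$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
Lemma \ref{tlow} bounds $\t$ from below. The right side of (\ref{temp}) is at most $m(\lambda+\t)\sqrt\t$, and $\partial_\nu\t<0$ at boundary points where $\t>\bar\t$. By the maximum principle, $\t$ stays below the solution of
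$$\Theta'=2(\lambda+\Theta)\sqrt\Theta,\qquad\Theta(0)=K_0+\max\bar\t,$$
as long as the latter exists. Thus $\t\le C$ for $t\le t_1$, where $t_1>0$ depends on the data only through $K_0$. For such $t$,
$$\frac d{dt}\int_\O\r\le\int_\O p_s(\t)+\int_{\partial\O}\alpha\bar\r\le C,$$
so (\ref{hyp}) holds.

If $t_1<T_*$, Lemma \ref{rup} gives $\r(\cdot,t_1)\le C$, and Lemma \ref{tup} extends (\ref{hyp}) to all of $[0,T_*)$. In either case Lemmas \ref{rlow}, \ref{rup} and \ref{smooth} give (\ref{bounds})--(\ref{Ck}) up to $T_*$. By Lemma \ref{amann}, $T_*=\infty$.
\end{proof}

\section{Global existence}

We prove parts (i) and (ii) of Theorem \ref{main}. By mollification, choose smooth strictly positive data $(\r_{0,n},\t_{0,n})\to(\r_0,\t_0)$ in $L^1$ which satisfy (\ref{K0}) with $K_0+1$. In case (ii), choose them with $\int_\O\r_{0,n}\ln\r_{0,n}$ bounded. Let $u_n$ be the solutions given by Theorem \ref{classical}. A subsequence converges, with all derivatives, locally uniformly on $\overline\O\times(0,\infty)$. The limit is a smooth solution satisfying (\ref{bounds})--(\ref{Ck}).

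It remains to pass to the limit in (\ref{weak}) near $t=0$. For the entropy $h$,
$$
\Gamma R_h=\Gamma\big(\Lambda\t(\t+2\lambda)-\ln\r\big),\qquad S_h=\alpha(\bar\r-\r)(\ln\r+\Lambda\t^2)+2\Lambda\beta\t(\bar\t-\t).
$$
Both expressions are negative for small and for large $\r$, so both are at most $C$. By (\ref{id}), (\ref{B}) and (\ref{bounds}),
\begin{equation}\label{ent}
\int_s^1\!\!\int_\O|\n u_n|^2\le C+C\int_\O\r_n\ln\r_n(\cdot,s)\le C(1+|\ln s|),\qquad0<s<1 .
\end{equation}
Moreover, (\ref{bounds}) gives $\|m_n(t)\|_2^2\le Ct^{-d/(d+2)}$ for $t\le1$. Hence
$$
\int_s^{2s}\!\!\int_\O m_n|\n u_n|\le Cs^{\frac1{d+2}}(1+|\ln s|)^{1/2},\qquad0<s\le\tfrac12 .
$$
Summing over dyadic intervals, we see that $\int_0^s\int_\O m_n|\n u_n|\to0$ as $s\to0$, uniformly in $n$. This controls the flux near $t=0$ and, by the $W^{1,1}$ trace inequality, the boundary term as well. The other terms are controlled by the mass bound. So the limit is a weak solution, and (i) is proved.

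In case (ii) we integrate the entropy identity from $t=0$. This bounds $\r_n\ln\r_n$ in $L^\infty(0,1;L^1(\O))$ and $\n u_n$ in $L^2(\O_1)$. These bounds pass to the limit, and (\ref{Ck}) covers $t\ge1$. Finally,
$$\int_\O\r^{2+2/d}\le C\|\r\|_{H^1}^2\|\r\|_1^{2/d},$$
which completes the proof of (ii). \hfill$\square$

\begin{remark}\label{rem}
Suppose that $d\le3$ and $\alpha\bar\r\le\beta$ on $\partial\O$. Then Theorem \ref{main} holds with no condition on $p_s$ at infinity, provided the bounds are asserted only on finite intervals $(0,T)$, with constants depending on $T$.

Indeed, that condition is used only in Lemma \ref{tup}. In the present case the identity in (\ref{energy}) gives $\mathcal E'\le C$. By (\ref{RH}), for $t\le T$,
$$\int_\O\Gamma R_H\le CL\int_\O\sqrt\t\,\xi^2\le C_TL\|\xi\|_4^2 .$$
For $d\le3$ there is $N$ such that $\|\xi\|_4^2\le\v\|\n\xi\|_2^2+C\v^{-N}\|\xi\|_1^2$ for $0<\v\le1$. So (\ref{iter}) holds for $L=2,4,\dots$, with $y_1=\mathcal E$ and another fixed power of $L$. This gives $\t\le C_T$.
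\end{remark}

\section{Uniqueness}

We prove part (iii) of Theorem \ref{main}. Let $U$ be the solution given by Theorem \ref{classical}, and let $u$ be a weak solution of finite energy with the same data. Fix $T$. Choose $[\t_*,\t^*]$ containing both temperatures on $\O_T$, and choose $\Lambda$ accordingly. Constants may now depend on $T$, $u$ and $U$. Note that $u\in L^2(0,T;H^1(\O))$ and $A(u)\n u/m\in L^2(\O_T)$.

\begin{lemma}\label{entin}
For a.e.\ $t\in(0,T)$,
$$
\int_\O h(u(t))+\iint_{\O_t}\n u:B(u)\n u\le\int_\O h(u_0)+\iint_{\O_t}h'(u)\cdot f+\int_0^t\!\!\int_{\partial\O}h'(u)\cdot g .
$$
\end{lemma}

\begin{proof}
First let $\eta$ be a $C^2$ function on the convex set $\{\r\ge0,\ \t_*m\le e\le\t^*m\}$, with $|\eta'|+m|\eta''|\le C$. By treating separately the cases $|\tilde u-u|\le m/2$ and $|\tilde u-u|>m/2$, we see that
\begin{equation}\label{lip}
m\,|\eta'(\tilde u)-\eta'(u)|\le C|\tilde u-u|
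\end{equation}
for any two states $u,\tilde u$ in this set.

Take a smooth partition of unity $\{\chi_i\}$ on $\overline\O$, subordinate to balls of radius $\v$ with centers in $\overline\O$ and bounded overlap, such that $|\n\chi_i|\le C/\v$ and $\omega_i:=\int_\O\chi_i\ge c\v^d$. Put
$$u_i(t)=\omega_i^{-1}\int_\O\chi_iu,\qquad\phi_\v=\sum_i\chi_i\eta'(u_i).$$
By (\ref{weak}), each $u_i$ is absolutely continuous, its initial value is the corresponding mean of $u_0$, and
\begin{equation}\label{disc}
\frac d{dt}\sum_i\omega_i\eta(u_i)=-\int_\O\n\phi_\v:A(u)\n u+\int_\O\phi_\v\cdot f+\int_{\partial\O}\phi_\v\cdot g .
\end{equation}
We have $\n\phi_\v=\sum_i(\eta'(u_i)-\eta'(u))\otimes\n\chi_i$. So (\ref{lip}) and the Poincar\'e inequality on the small balls give
$$\|m\n\phi_\v\|_2+\v^{-1}\|\phi_\v-\eta'(u)\|_2\le C\|\n u\|_2 .$$
Hence $\phi_\v\rightharpoonup\eta'(u)$ in $L^2(0,T;H^1)$ and $m\n\phi_\v\rightharpoonup m\n\eta'(u)$ in $L^2(\O_T)$. Integrating (\ref{disc}) and letting $\v\to0$ gives the asserted relation, with equality, for $\eta$ in place of $h$.

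Apply this to
$$\eta_k=-1+\int_1^\r\ln\frac{s+1/k}{1+s/k}\,ds+\Lambda m\t^2,\qquad k\ge2 .$$
The logarithm has the sign of $\ln s$ and modulus at most $|\ln s|$. Its derivative, multiplied by $s$, lies in $[0,1]$ and tends to $1$ for $s>0$. So the dissipation converges by dominated convergence, since $\n\r=0$ a.e.\ on $\{\r=0\}$. The sources $f_1,g_1$ are positive for small $\r$ and negative for large $\r$. Hence $\eta_k'\cdot f$ and $\eta_k'\cdot g$ are at most $C(1+\r)$, uniformly in $k$. Fatou's lemma gives the inequality. It also shows that the source terms are integrable, and in particular that $\r>0$ a.e.\ in $\O_t$ and on $\partial\O\times(0,t)$.
\end{proof}

Put $v=u-U$. On an interval $(s,t)$, test the equation for $u$ with $h'(U)$ and the equation for $U$ with $h''(U)v$. We may let $s\to0$, because $U\in C([0,T];W^{1,q})$, $H^1\subset L^{2q/(q-2)}$, and $u(s)\to u_0$ against continuous functions. Combining the result with Lemma \ref{entin}, we obtain
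\begin{equation}\label{relin}
\int_\O h(u|U)(t)+\iint_{\O_t}I\le\iint_{\O_t}J_f+\int_0^t\!\!\int_{\partial\O}J_g .
\end{equation}
Here $J_f=(h'(u)-h'(U))\cdot f(u)-h''(U)v\cdot f(U)$, and $J_g$ is defined in the same way. With $W=B(u)-h''(U)A(u)$,
\begin{align*}
I={}&\n v:B(u)\n v+\n v:(B(u)-B(U))\n U+\n U:W\n v\\
&+\n U:\big(W-h'''(U)[v]A(U)\big)\n U .
\end{align*}
We have
$$
|B(u)-B(U)|+|W|\le C|v|,\qquad|W-h'''(U)[v]A(U)|\le C|v|^2,\qquad J_f,\ J_g\le C|v|^2 .
$$
For small $|v|$ these bounds follow from Taylor's formula, since $U$ stays in a compact subset of $(0,\infty)^2$. For the remaining $v$ they hold because $B$ is bounded and $|A(u)|$, $J_f$, $J_g$ are at most $C(1+|v|)$.

By (\ref{B}), it follows that $I\ge c|\n v|^2-C|v|^2|\n U|^2$. The embeddings of $H^1(\O)$ into $L^{2q/(q-2)}(\O)$ and $L^2(\partial\O)$ are compact, so
$$
\int_\O(1+|\n U|^2)|v|^2+\int_{\partial\O}|v|^2\le\v\|\n v\|_2^2+C_\v\|v\|_1^2 .
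$$
Finally, (\ref{rel}) gives $h(u|U)\ge c|v|^2/(1+|v|)$. Since $v$ is bounded in $L^1(\O)$, the Cauchy--Schwarz inequality yields $\|v\|_1^2\le C\int_\O h(u|U)$. Thus (\ref{relin}) implies
$$\|v(t)\|_1^2\le C\int_0^t\|v(s)\|_1^2\,ds,$$
and $v=0$ by Gronwall's inequality. This completes the proof of Theorem \ref{main}. \hfill$\square$

\end{document}
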